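# Optimal Sketches for K-Core Decomposition

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constant factors, the space needed to compute a $(1-\epsilon)$-approximate $k$-core decomposition of an $n$-vertex graph in one pass with failure probability $\delta$. Let $t=\min\{n,\epsilon^{-2}\ln(n/\delta)\}$. The answer is $\Theta(nt\log(2n/t))$ bits for insertion-only streams and $\Theta(nt\log^2(2n/t))$ bits when edges may also be deleted. This holds for all $\epsilon>0$ bounded away from $1$ and all $0\le\delta\le1/3$. For polynomially small $\delta$ our sketch keeps $O(\epsilon^{-2}n\log n)$ edges, improving the $O(\epsilon^{-2}n\log^2n)$ bound of Esfandiari, Lattanzi and Mirrokni. We also obtain a three-round MapReduce algorithm with near-linear memory per machine. Finally, we show that approximating just the largest coreness number requires $\Omega(n\min\{n,\epsilon^{-2}\})$ bits.

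## 1 Introduction

The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. The coreness number of a vertex is the largest $k$ for which the $k$-core contains it. These numbers give every vertex a measure of the density around it, and they are a standard tool in network analysis and clustering. They can be computed by deleting low-degree vertices one at a time, but this process is sequential and needs access to the whole graph.

Esfandiari, Lattanzi and Mirrokni (2018) showed that a small sample suffices for a $1-\epsilon$ approximation of all coreness numbers. Their sketch has $O(\epsilon^{-2}n\log^2n)$ edges, hence $O(\epsilon^{-2}n\log^3n)$ bits, and it can be built in one pass or in $O(\log n)$ MapReduce rounds. In this paper we determine which factors in this bound are necessary.

**Our Contributions.** Throughout, $\delta$ is the probability that some label is wrong, and
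$$t=\min\{n,\ \epsilon^{-2}\ln(n/\delta)\},$$
with $t=n$ if $\delta=0$. We first give a sketch that keeps $O(nt)$ edges for every outcome of its random choices (Theorem 3.5). It can be maintained under insertions in constant expected amortized time.

Our main result (Theorem 5.3) is that the one-pass space complexity of the problem, in bits, is
$$\Theta\Big(nt\log\frac{2n}{t}\Big)\ \text{ with insertions only,}\qquad \Theta\Big(nt\log^2\frac{2n}{t}\Big)\ \text{ with deletions.}$$
For $\epsilon\ge n^{-0.49}$ and $n^{-O(1)}\le\delta\le1/3$, these bounds are $\Theta(\epsilon^{-2}n\log^2n)$ and $\Theta(\epsilon^{-2}n\log^3n)$. So exactly one logarithm can be removed from the earlier bound, and deletions put it back. The lower bounds apply to every constant approximation factor. In particular, a deterministic algorithm needs $\Omega(n^2)$ bits for any constant factor.

We also compute the labeling in three MapReduce rounds with $O(nt)$ words per machine (Corollary 4.2). Lastly, we show that the factor $\epsilon^{-2}$ is needed even to approximate the degeneracy, which is the largest coreness number (Theorem 5.4).

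**Related Work.** The closest work is that of Esfandiari et al. (2018). From it we take sampling at geometrically spaced rates and peeling with a protected set of vertices. Ghaffari et al. (2019) reduced the number of MapReduce rounds to $O(\log\log n)$ with near-linear memory, the best previous bound we know of. Mitrović et al. (2026) study machines with sublinear memory and approximation factors above $2$. Farach-Colton and Tsai (2016) approximate the degeneracy in one pass with $\tilde O(n/\epsilon^2)$ space, and King et al. (2023) approximate coreness by sampling in a query model.

Shih et al. (2026) use sparse certificates that keep the edges outside a single core. Peeling a graph from algebraic summaries of its neighborhoods is due to Becker et al. (2011); see also Montealegre and Todinca (2016). Our parallel and dynamic algorithms combine that idea with sampling. The arXiv source of Esfandiari et al. also contains a draft $\tilde O(n)$-space algorithm for deletions based on sparse recovery.

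Bera et al. (2020) prove that estimating the degeneracy within $\pm\lambda$ in one pass takes $\Omega(n^2/\lambda^2)$ bits. Assadi et al. (2024) prove multi-pass lower bounds for exact computation. Neither gives a bound of order $n/\epsilon^2$.

Several ideas in our lower bounds have precedents for other problems. Andoni et al. (2016) embed Gap-Hamming instances in neighborhoods to bound the size of cut sketches. Molinaro et al. (2013) show that solving many instances simultaneously can cost an extra logarithm, and Nelson and Yu (2019) establish such a cost for spanning forests. Deleting geometrically growing layers is a standard device (see Jowhari et al., 2011). Reconstruction from approximate subset counts goes back to Dinur and Nissim (2003).

## 2 Preliminaries

We write $\log$ for the base-two logarithm and assume that $n$ is sufficiently large.

**Approximate $k$-core.** Let $G=(V,E)$ be a simple graph with $V=[n]$. We denote the vertex set of its $k$-core by $K_k(G)$, and the coreness number of $v$ by $C_G(v)$ or $C(v)$. A *$(1-\epsilon)$-approximate core labeling* assigns to every $v$ a number in $[(1-\epsilon)C(v),C(v)]$. Dividing by $1-\epsilon$ gives the equivalent convention in which labels are overestimates.

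The *peeling algorithm* (Matula and Beck, 1983) repeatedly deletes a vertex of minimum degree. The number $C(v)$ equals the largest degree at deletion among $v$ and the vertices deleted before it. Thus $C$ is nondecreasing along the peeling order, and $v$ has at most $C(v)$ later neighbors.

**MapReduce model.** The edges start out distributed among machines of bounded memory. In a round, each machine computes locally and then sends messages. What a machine sends or receives must fit in its memory (Karloff et al., 2010). We measure memory in words of $O(\log n)$ bits.

**Streaming.** An *insertion-only* stream lists the edges once each, in arbitrary order. A *dynamic* stream inserts absent edges and deletes present ones. The algorithm reads the stream once. For every fixed stream, it must output an approximate core labeling of the final graph with probability at least $1-\delta$. Our upper bounds count all stored random bits. Our lower bounds allow free access to a random string.

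## 3 Sketching $k$-Cores

Consider nested samples of $G$ at rates $1,\frac12,\frac14,\dots$, and fix a threshold $T=\Theta(t)$. As the rate falls, each vertex eventually leaves the $T$-core of the sample. Its coreness at that moment, rescaled, estimates $C(v)$. The key to the space bound is that all the samples can be peeled in one sweep, in which each vertex is deleted once and pays for fewer than $T$ edges.

Let $d$ be the least even integer with $d\ge\log(16n^3/\delta)$, and set
$$\gamma=\epsilon/6,\qquad T=\lceil 8d/\gamma^2\rceil,\qquad J=\lceil\log(2n/T)\rceil .$$
If $\delta=0$ or $2T>n$, then $t=\Theta(n)$, and all our upper bounds follow by storing the adjacency matrix. So in Sections 3 and 4 we assume $2T\le n$. Then $t\le T=O(t)$.

Give each pair $e$ of vertices a *level* $\ell(e)\in\{0,\dots,J\}$, so that the levels are $d$-wise independent and $\Pr[\ell(e)\ge j]=2^{-j}$ for $j\le J$. To do so, evaluate a random polynomial of degree less than $d$ over the field of size $2^{\lceil2\log n\rceil}$ and count leading zeros, up to $J$. The polynomial takes $O(d\log n)$ bits.

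Let $G_j$ consist of the edges of $G$ of level at least $j$. Thus $G_0=G$ and $G_{J+1}$ has no edges. Define the *height* of $v$ and the set of kept edges by
$$h(v)=\min\{j: v\notin K_T(G_j)\},\qquad H=\{uv\in E:\ \ell(uv)\ge\min(h(u),h(v))\}.$$
The *sketch* of $G$ is $(H,h)$, and the label of $v$ is
$$\hat C(v)=(1-\epsilon/2)\,2^{h(v)}\,C_{G_{h(v)}}(v).\tag{1}$$

The sketch can be computed from partial information. Call a pair $(F,g)$ *valid for $G$* if $g\le h$ pointwise, $F\subseteq E$, and $F$ contains every edge $uv\in E$ with $\ell(uv)\ge\min(g(u),g(v))$. For example, $(E,0)$ is valid.

> **Algorithm 1** $\mathrm{Compress}(F,g)$
>
> 1. Set $W\leftarrow V$ and $H\leftarrow\emptyset$.
> 2. For $j=0,\dots,J+1$, repeat the following while possible:
>    - Pick $v\in W$ with $g(v)\le j$ such that fewer than $T$ edges of $F$ of level at least $j$ join $v$ to $W$.
>    - Add those edges to $H$, set $h(v)\leftarrow j$, and delete $v$ from $W$.
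> 3. Return $(H,h)$.

We begin with a sampling lemma, a variant of the analysis of Esfandiari et al. (2018). Its proof is in Appendix A.

**Lemma 3.1.** *With probability at least $1-\delta$, for all $v\in V$ and $0\le j\le J$,*
$$|C_{G_j}(v)-2^{-j}C(v)|\le\gamma\max\{2^{-j}C(v),\,T\}.$$

The next two lemmas hold for every choice of levels.

**Lemma 3.2.** *If $(F,g)$ is valid for $G$, then Algorithm 1 returns the sketch of $G$. Moreover, $|H|\le n(T-1)$.*

*Proof.* We show by induction that $W=K_T(G_j)$ at the end of iteration $j$. The iteration starts with $W=V$ or $W=K_T(G_{j-1})$, and both sets contain $K_T(G_j)$.

If $g(v)\le j$, then $F$ contains all edges of $G_j$ at $v$, so the algorithm sees the true degree of $v$ in $G_j[W]$. Hence it never deletes a vertex of $K_T(G_j)$. When the iteration ends, each $v\in W$ with $g(v)\le j$ has degree at least $T$ in $G_j[W]$. So does each $v$ with $g(v)>j$, because $g\le h$ places it in $K_T(G_j)\subseteq W$. Therefore $W=K_T(G_j)$, and the heights are correct.

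Now take $uv\in E$ with $v$ deleted first, so that $h(v)\le h(u)$. This edge is added exactly when $\ell(uv)\ge h(v)$, as required. Each vertex is deleted once and adds at most $T-1$ edges. ∎

**Lemma 3.3.** *The labels (1) can be computed from the sketch and the levels of its edges.*

*Proof.* Fix $j$. Peeling $G_j$ deletes the vertices of height at most $j$ before any vertex of $K_T(G_j)$. Every edge of $G_j$ at such a vertex lies in $H$. We can therefore reproduce this part of the peeling on $H\cap G_j$, always deleting a vertex of minimum degree among those of height at most $j$. This yields $C_{G_j}(v)$ whenever $h(v)\le j$. ∎

**Lemma 3.4.** *If the conclusion of Lemma 3.1 holds, then $\hat C$ is a $(1-\epsilon)$-approximate core labeling.*

*Proof.* Fix $v$, and write $x_j=2^{-j}C(v)$ and $h=h(v)$. Since $x_J\le T/2$, we have $C_{G_J}(v)<T$, so $h\le J$. If $h=0$, then $\hat C(v)=(1-\epsilon/2)C(v)$.

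Otherwise $C_{G_{h-1}}(v)\ge T$. This forces $x_{h-1}\ge(1-\gamma)T$, and hence $x_h\ge T/3$. It follows that $|C_{G_h}(v)-x_h|\le3\gamma x_h=\epsilon x_h/2$. So $\hat C(v)/C(v)$ lies between $(1-\epsilon/2)^2\ge1-\epsilon$ and $1-\epsilon^2/4$. ∎

These lemmas prove the following theorem.

**Theorem 3.5.** *The sketch always has $O(nt)$ edges, and with probability at least $1-\delta$ it yields a $(1-\epsilon)$-approximate core labeling. For $\delta=n^{-O(1)}$ it has $O(\epsilon^{-2}n\log n)$ edges.*

## 4 MapReduce and Streaming Algorithms

The labels (1) depend only on the truncated values $\min\{C_{G_j}(v),T\}$. For the parallel and dynamic algorithms, we recover these values from linear summaries, following Becker et al. (2011).

Let $\Phi$ be a matrix over $\mathbb F_2$ with $n$ columns, any $2T$ of which are linearly independent. Then a set $N\subseteq V$ with $|N|\le T$ is determined by $\Phi\mathbf 1_N$. We use two constructions.

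- The parity-check matrix of a BCH code has this property with $O(T\log n)$ rows. It is explicit and can be decoded in polynomial time (MacWilliams and Sloane, 1977).
- Choose each column greedily so that it is not a sum of fewer than $2T$ earlier columns. At most $(en/2T)^{2T}$ vectors are excluded, so $O(T\log(2n/T))$ rows suffice. Exhaustive search constructs and decodes this matrix within $O(nT\log(2n/T))$ bits.

The *summary* of a vertex $v$ in a graph $F$ is the pair $(\deg_F(v),\Phi\mathbf 1_{N_F(v)})$.

**Lemma 4.1.** *The summaries of all vertices of $F$ determine $\min\{C_F(v),T\}$ for every $v$.*

*Proof.* We simulate peeling. Take a remaining vertex $v$ of minimum degree. If that degree is at least $T$, the remaining vertices form $K_T(F)$ and we stop. Otherwise, decode the remaining neighbors of $v$ from its summary. For each of them, decrease the degree by one and add column $v$ of $\Phi$ to the stored vector. We now have the summaries of the graph with $v$ deleted. ∎

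### 4.1 MapReduce algorithm

By Lemma 4.1, no sample has to wait for the result of another. We use one machine for each vertex and one for each level, with the BCH matrix.

> **Algorithm 2** Core labeling in three rounds
>
> 1. Send each edge to the machines of its endpoints. One machine draws the polynomial defining $\ell$ and sends it to all vertex machines.
> 2. For each $j\le J$, the machine of $v$ sends the summary of $v$ in $G_j$ to the machine of level $j$.
> 3. The machine of level $j$ applies Lemma 4.1 and sends $\min\{C_{G_j}(v),T\}$ to the machine of $v$, which outputs (1).

A summary takes $O(T)$ words, as does the polynomial. Lemmas 3.1 and 3.4 therefore give the following.

**Corollary 4.2.** *With probability at least $1-\delta$, Algorithm 2 computes a $(1-\epsilon)$-approximate core labeling in three rounds. It uses $O(nt)$ words per machine and $O(|E|+nt\log n)$ words in total.*

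### 4.2 Semi-streaming algorithms

**Corollary 4.3.** *A $(1-\epsilon)$-approximate core labeling can be computed in one pass, with probability at least $1-\delta$, using $O(nt\log(2n/t))$ bits for insertion-only streams and $O(nt\log^2(2n/t))$ bits for dynamic streams.*

*Proof.* Insertions can only increase heights. So if $(H,h)$ is the sketch of $G$, then $(H\cup E',h)$ is valid for $G$ with the edges $E'$ added. We maintain the sketch by calling Algorithm 1 after each insertion.

We store the at most $nT$ edges as a sorted subset of $[n^2]$, writing a gap of length $x$ in $O(1+\log x)$ bits. By concavity this takes $O(nT\log(2n/T))$ bits. The new heights can be found by repeated scans of the list with $O(n\log n)=O(nT)$ extra bits. One more scan produces the new list. The peeling in Lemma 3.3 is carried out in the same way.

For dynamic streams, we maintain the summary of every vertex in each of $G_0,\dots,G_J$, using the greedy matrix. An update changes at most two summaries per level, each by a unit of degree and one column of $\Phi$. There are $n(J+1)$ summaries of $O(T\log(2n/T))$ bits each. At the end we apply Lemma 4.1. ∎

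Both algorithms have faster versions, which remain space-optimal for $t\le n^{1-\Omega(1)}$. For insertions, draw the levels independently, store them with the edges, and call Algorithm 1 once every $nT$ insertions. With edges bucketed by level and a queue of deletable vertices, a call takes $O(nT+nJ)=O(nT)$ time. This gives $O(nt)$ words and constant expected amortized update time. For dynamic streams, the BCH matrix gives polynomial time.

## 5 Lower Bounds

We now show that both bounds of Corollary 4.3 are optimal. Fix a constant $a\in(0,1)$ and assume $\epsilon\le1-a$. Hidden constants may depend on $a$. Entropy, mutual information $I$ and relative entropy $D$ are measured in nats.

The hard stream begins with a random bipartite graph. It then places a subset of one side in a large clique, so that the labels on the other side reveal which vertices have many neighbors in that subset. Singling out one such vertex takes about $\ln(n/\delta)$ nats of evidence. Each remembered neighbor supplies about $\epsilon^2$ nats, and we show that no encoding is substantially more efficient than remembering neighbors.

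We first state this without graphs. Let $X=(X_1,\dots,X_m)$ have independent uniform rows $X_i\in[q]^k$. For a set of *cells* $S\subseteq[k]\times[q]$, let
$$\mathrm{hit}_i=|\{b\in[k]:(b,X_{i,b})\in S\}|.$$
Put $\theta=(1-\epsilon)/2$. A list $L\subseteq[m]$ is *correct* if
$$\{i:\mathrm{hit}_i\ge k/2\}\subseteq L\subseteq\{i:\mathrm{hit}_i\ge\theta k\}.$$
With $\eta=\exp(-a^2\epsilon^2k/8)$, we will assume
$$a^2\epsilon^2k\ge100,\qquad \ln q\ge512/a^4,\qquad \delta\le\min\{1/3,\ \eta m\}.\tag{2}$$

**Lemma 5.1.** *Assume (2). Let $Y$ be jointly distributed with $X$, and let $\mathcal G$ be an event determined by $Y$ with $\Pr[\mathcal G]\ge23/24$. Suppose that a function $L(Y,S)$ satisfies, for every fixed $S$ and $x$,*
$$\Pr[\mathcal G\text{ holds and }L(Y,S)\text{ is not correct}\mid X=x]\le\delta.$$
*Then $I(X;Y)\ge a^4mk\ln q/512$.*

*Proof.* We use twice the following consequence of data processing, valid for any event $\mathcal E$:
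$$D(P\|Q)\ge P(\mathcal E)\ln\frac1{Q(\mathcal E)}-\ln2.\tag{3}$$

Let $p=(1-\epsilon)^2/2$. Given $(X,Y)$, we draw $S$ by including cells independently. Under $P_0$, every cell has probability $p$. Under $P_i$, for $i\in[m]$, the $k$ cells $(b,X_{i,b})$ have probability $1/2$ and all others have probability $p$. In each case $S$ and $Y$ are independent given $X$. So the event in the hypothesis, which we call *failure*, has probability at most $\delta$ given $(X,S)$.

Let $D_i$ be the relative entropy of the law of $(Y,S)$ under $P_i$ with respect to its law under $P_0$. We bound the average of $D_i$ from both sides.

*Lower bound.* Under $P_0$, each $\mathrm{hit}_{i'}$ has law $\mathrm{Bin}(k,p)$. Under $P_i$ with $i'\ne i$, it has law $\mathrm{Bin}(k,p')$, where $p'=p+(1/2-p)/q$. We have $1/2-p\le\epsilon$, $\theta-p\ge a\epsilon/2$ and $q\ge4/a$, so $\theta-p'\ge a\epsilon/4$. In both cases Hoeffding's inequality gives $\Pr[\mathrm{hit}_{i'}\ge\theta k]\le\eta$.

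Let $\mathcal E_i$ be the event that $\mathcal G$ holds, $i\in L$, and $|L|\le1+24\eta m$. It is determined by $(Y,S)$.

Under $P_i$, with probability at least $\frac12\cdot\frac23$ we have $\mathrm{hit}_i\ge k/2$ and no failure. By Markov's inequality, the probability that more than $24\eta m$ other rows reach $\theta k$ hits is at most $1/24$. Hence
$$P_i(\mathcal E_i)\ge\tfrac13-\tfrac1{24}-\tfrac1{24}=\tfrac14.$$

Under $P_0$, if there is no failure then $\mathcal E_i$ implies $\mathrm{hit}_i\ge\theta k$. Even with failure, at most $1+24\eta m$ of the events $\mathcal E_i$ occur. Hence
$$\sum_iP_0(\mathcal E_i)\le\eta m+\delta(1+24\eta m)\le10\eta m.$$
By (3), Jensen's inequality and (2),
$$\frac1m\sum_iD_i\ \ge\ \frac14\ln\frac1{10\eta}-\ln2\ \ge\ \frac{a^2\epsilon^2k}{64}.\tag{4}$$

*Upper bound.* Fix $i$. Let $S_b\in\{0,1\}^q$ record the cells of $S$ with first coordinate $b$, and let $\nu$ be its law under $P_0$. Let $\mu_b$ be the law of $X_{i,b}$ given $(Y,X_{i,<b})$. Let $\pi_b$ be the law of $S_b$ under $P_i$ given the same variables. Under this conditioning, $S_b$ is independent of $S_{<b}$. The chain rule and convexity therefore give
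$$D_i\le\sum_b\mathbb E\,D(\pi_b\|\nu).$$

Let $\phi$ be the likelihood ratio of a fair bit with respect to a Bernoulli$(p)$ bit. Under the latter, $\phi$ has mean $1$ and variance
$$\chi=\frac{(1/2-p)^2}{p(1-p)}\le\frac{4\epsilon^2}{a^2}.$$
The density of $\pi_b$ with respect to $\nu$ is $\sum_c\mu_b(c)\phi(S_{b,c})$, and its terms are independent under $\nu$. Relative entropy is at most the variance of the density, so
$$D(\pi_b\|\nu)\le\chi\sum_c\mu_b(c)^2\le\chi\max_c\mu_b(c)\le\chi\,\frac{D(\mu_b\|\mathrm{Unif}[q])+\ln2}{\ln q}.$$
The last step is (3), applied to the most likely value of $c$. By the chain rule, $\sum_b\mathbb E\,D(\mu_b\|\mathrm{Unif}[q])=I(X_i;Y)$. Thus
$$D_i\le\frac{4\epsilon^2}{a^2}\cdot\frac{I(X_i;Y)+k\ln2}{\ln q}.\tag{5}$$

Combining (4), (5) and (2) gives
$$\frac1m\sum_iI(X_i;Y)\ge\frac{a^4k\ln q}{256}-k\ln2\ge\frac{a^4k\ln q}{512}.$$
The rows are independent, so $I(X;Y)\ge\sum_iI(X_i;Y)$. ∎

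Next we embed this problem in a graph at $R$ scales at once. Put $\tau=a/4$ and $\beta=\tau e^{-1-3/\tau}$.

**Lemma 5.2.** *Let $k\ge\ln n$ and $R\ge1$ be integers, and let $q$ be a power of two with $3Rkq\le n$. Put $m=\lfloor\beta kq\rfloor$ and $q_r=q/2^r$ for $0\le r<R$. Suppose that (2) holds with each $q_r$ in place of $q$. If a dynamic streaming algorithm for $(1-\epsilon)$-approximate core labeling has failure probability $\delta$ and uses $s$ bits, then*
$$(s+1)\ln2\ \ge\ \frac{a^4}{512}\,Rmk\sum_{r<R}\ln q_r.$$
*For $R=1$, the same holds for insertion-only algorithms.*

*Proof.* Take disjoint vertex sets $A_j$ of size $m$ and $B_j$ of size $kq$, for $j\in\mathbb Z_R$, and a further set $Z$ of size $kq$. These use at most $3Rkq\le n$ vertices. For each $r$, fix a partition of every $B_j$ into groups of size $2^r$, indexed by $[k]\times[q_r]$.

For each $r$ and $j$, independently draw a uniform $X^{r,j}\in([q_r]^k)^m$. *Layer $r$* joins the $i$-th vertex of $A_j$ to all vertices in the $k$ groups $(b,X^{r,j}_{i,b})$ of $B_{j+r}$. Different layers join $A_j$ to different sets, so they are edge-disjoint. The stream begins by inserting all layers. Let $M$ be the resulting memory state and $\omega$ the algorithm's random string.

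In layer $r$, the degree of a vertex of $B=\bigcup_jB_j$ is binomial with mean $m/q_r\le\beta k2^r$. By the Chernoff bound, it reaches $\tau k2^r$ with probability at most
$$(e\beta/\tau)^{\tau k2^r}\le e^{-3k}\le n^{-3}.$$
Let $\mathcal G$ be the event that this happens for no vertex and no layer. Then $\Pr[\mathcal G]\ge1-1/n$.

Write $X^r=(X^{r,j})_j$ and $Y_r=(M,\mathbf 1_{\mathcal G},X^{>r},\omega)$. Fix $r$, $j$ and $S\subseteq[k]\times[q_r]$. Let $U\subseteq B_{j+r}$ be the union of the groups indexed by $S$. Knowing $Y_r$, we can continue the stream by deleting all layers above $r$ and inserting a clique on $U\cup Z$. When $R=1$, nothing is deleted. Let $L(Y_r,S)$ list the vertices of $A_j$ whose output label is at least $\theta k2^r$.

We claim that this list is correct for $X^{r,j}$ whenever $\mathcal G$ holds and the labeling is $(1-\epsilon)$-approximate. Let $v$ be the $i$-th vertex of $A_j$. It has exactly $2^r\mathrm{hit}_i$ neighbors in $U$, and $2^r\mathrm{hit}_i\le|Z|-1$.

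- The clique gives $C(v)\ge2^r\mathrm{hit}_i$. So if $\mathrm{hit}_i\ge k/2$, the label of $v$ is at least $\theta k2^r$.
- Suppose the label of $v$ is at least $\theta k2^r$, so that $C(v)\ge\theta k2^r$. Every vertex of $B\setminus U$ has degree less than $2\tau k2^r\le\theta k2^r$. Hence all neighbors of $v$ in the $C(v)$-core lie in $U$, and $\mathrm{hit}_i\ge\theta k$.

This proves the claim. Once $S$ and all layers are fixed, so is the stream, and the labeling is wrong with probability at most $\delta$. Lemma 5.1 now gives $I(X^{r,j};Y_r)\ge a^4mk\ln q_r/512$. Finally, independence and the chain rule give
$$\sum_{r,j}I(X^{r,j};Y_r)\le\sum_rI(X^r;M,\mathbf 1_{\mathcal G}\mid X^{>r},\omega)=I\big((X^r)_r;M,\mathbf 1_{\mathcal G}\mid\omega\big)\le(s+1)\ln2.\qquad∎$$

It remains to choose the parameters.

**Theorem 5.3.** *Fix $a\in(0,1)$. For all $0<\epsilon\le1-a$ and $0\le\delta\le1/3$, the one-pass space complexity of $(1-\epsilon)$-approximate core labeling with failure probability $\delta$ is $\Theta(nt\log(2n/t))$ bits for insertion-only streams and $\Theta(nt\log^2(2n/t))$ bits for dynamic streams.*

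*Proof.* The upper bounds are Corollary 4.3. For the lower bounds, set
$$Q_0=e^{1024/a^4},\qquad k=\min\{\lceil t\rceil,\lfloor n/(3Q_0)\rfloor\},\qquad Q=\frac n{3k}\ge Q_0.$$
Then $k\ge\ln n$, $k=\Theta(t)$ and $\log Q=\Theta(\log(2n/t))$.

Take $R=1$ for insertion-only streams and $R=\lfloor\frac14\log Q\rfloor$ for dynamic streams. Let $q$ be the largest power of two that is at most $Q/R$. Then $n/6\le Rkq\le n/3$, so $Rm=\Omega(n)$ and $m\ge n^{1/4}$. Also $q_r\ge Q/(R2^R)\ge\sqrt Q$ for all $r<R$, which gives the second condition of (2).

The algorithm remains correct if we replace $\epsilon$ by
$$\epsilon'=\max\{\epsilon,\ (1-a)\sqrt{(\ln n)/k}\}\le1-a.$$
This value satisfies $(1-a)^2\ln n\le\epsilon'^2k\le2\ln(n/\delta)$. The left inequality gives the first condition of (2) for large $n$. The right one gives $\eta\ge(\delta/n)^{1/4}\ge\delta/m$, which is the third condition. Lemma 5.2, applied with $\epsilon'$, yields $s=\Omega(nkR\log Q)$. This is the claimed bound in both cases. ∎

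This proof uses the requirement that all labels be right simultaneously. The dependence on $\epsilon$, however, persists when only the largest label is wanted. The proof of the next theorem is in Appendix B.

**Theorem 5.4.** *There is a constant $\epsilon_0>0$ such that the following holds for all $0<\epsilon\le\epsilon_0$. Let $\kappa=\max_vC(v)$. Any one-pass insertion-only algorithm that outputs a number in $[(1-\epsilon)\kappa,\kappa]$ with probability at least $2/3$ uses $\Omega(n\min\{n,\epsilon^{-2}\})$ bits.*

## 6 Conclusions and future works

We determined the one-pass space complexity of approximate core labeling, with and without deletions, and gave a constant-round MapReduce algorithm. Our bounds do not determine the complexity for several passes, or for approximation factors that grow with $n$. For the degeneracy alone, they are tight only up to logarithmic factors. We also leave open whether a constant number of rounds is possible with $O(n)$ words per machine.

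## Appendix

### A Concentration bounds

**Theorem A.1** (Bellare and Rompel, 1994). *Let $d\ge4$ be even. Let $X$ be a sum of $d$-wise independent variables in $[0,1]$, with mean $\mu$. Then for every $A>0$,*
$$\Pr[|X-\mu|\ge A]\le8\Big(\frac{d\mu+d^2}{A^2}\Big)^{d/2}.$$

*Proof of Lemma 3.1.* Fix a peeling order of $G$. Consider the following edge sets, which do not depend on the levels:

- for each $k<n$ and $u\in K_k(G)$, the edges from $u$ to $K_k(G)$;
- for each $u$, the edges from $u$ to later vertices.

There are at most $2n^2$ of them. Define the increasing functions $f_\pm(x)=x\pm\gamma\max\{x,T\}$.

For one such set $F$ and one $j\le J$, apply Theorem A.1 to $|F\cap G_j|$, with $\mu=2^{-j}|F|$ and $A=\gamma\max\{\mu,T\}$. Since $d\le T$, we have $(d\mu+d^2)/A^2\le2d/(\gamma^2T)\le1/4$. We take a union bound, using $J+1\le n$. With probability at least $1-16n^32^{-d}\ge1-\delta$, all these sets and levels satisfy
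$$f_-(2^{-j}|F|)\le|F\cap G_j|\le f_+(2^{-j}|F|).$$

Assume this holds, fix $v$ and $j$, and let $k=C(v)$. The graph $G_j[K_k(G)]$ contains $v$ and has minimum degree at least $f_-(2^{-j}k)$. So $C_{G_j}(v)\ge f_-(2^{-j}k)$.

Conversely, let $c=C_{G_j}(v)$, and let $u$ be the first vertex of $K_c(G_j)$ in the fixed order. Then $u$ has at least $c$ later neighbors in $G_j$. Since $u$ does not come after $v$, it has at most $C(u)\le k$ later neighbors in $G$. So $c\le f_+(2^{-j}k)$. ∎

### B Approximating the degeneracy

We prove Theorem 5.4 using two standard facts. The first follows from the variational formula for relative entropy. If $\mathbb E_Qe^{sF}\le Ae^{s^2v/2}$ for all $s>0$, then
$$\mathbb E_PF\le\sqrt{2v\,(D(P\|Q)+\ln A)}.\tag{6}$$

The second concerns odd $k$ and uniform $y\in\{\pm1\}^k$. Uniformly over $x,x'\in\{\pm1\}^k$, as $k\to\infty$,
$$\mathbb E_y[\operatorname{sgn}\langle x,y\rangle\operatorname{sgn}\langle x',y\rangle]\le|\langle x,x'\rangle|/k+o(1).\tag{7}$$
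Indeed, along any sequence with $\langle x,x'\rangle/k\to\rho$, the central limit theorem and Sheppard's formula show that the left side tends to $\frac2\pi\arcsin\rho\le|\rho|$. Compactness gives uniformity.

**The instance.** Let $\lambda>0$ be a small absolute constant. Let $k$ be the largest odd integer that is at most $\min\{n/7,\lambda^2/(9\epsilon^2)\}$. Choosing $\epsilon_0$ small makes $k$ as large as we need in terms of $\lambda$. Put $\Delta=\lambda\sqrt k$ and $K=5k/2$, so that $(1-\epsilon)K>K-\Delta$.

A *block* has vertices $v_1,\dots,v_k$ and $B=[k]\times\{\pm1\}$. It is given by independent uniform vectors $x_1,\dots,x_k\in\{\pm1\}^k$, and it joins $v_i$ to $(b,x_{i,b})$ for each $b$. We reserve $4k$ vertices and insert $\lfloor(n-4k)/(3k)\rfloor=\Omega(n/k)$ independent disjoint blocks.

Let $Y$ consist of the resulting memory state and the random string. By independence of the blocks, it suffices to prove that $I(x;Y)=\Omega(k^2)$ for each block $x=(x_1,\dots,x_k)$.

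Fix a block, draw an independent uniform $y\in\{\pm1\}^k$, and define
$$\xi_i=\operatorname{sgn}\langle x_i,y\rangle,\qquad\Gamma=\{i:|\langle x_i,y\rangle|\ge2\Delta\},\qquad U=\{(b,y_b):b\in[k]\}.$$
The vector $\xi$ is uniform and independent of $y$. The sum $\langle x_i,y\rangle$ takes only odd values, each with probability at most $1/\sqrt k$. So $\Pr[i\notin\Gamma]\le3\lambda$.

**A counting gadget.** Given $P\subseteq\Gamma$ and $z\in[-k/4,3k/4]$, take disjoint reserved sets $Z$ of size $\lceil3k/2-z\rceil$ and $Z'$ of size $2k$. Insert a clique on $U\cup Z$. Join every vertex of $Z'$ to all of $U\cup Z\cup\{v_i:i\in P\}$.

Let $P^+=\{i\in P:\xi_i=1\}$. Note that $v_i$ has $(k+\langle x_i,y\rangle)/2$ neighbors in $U$.

If $|P^+|\ge z$, then $Z'\cup U\cup Z\cup\{v_i:i\in P^+\}$ induces minimum degree at least $K$. So $\kappa\ge K$.

If $|P^+|\le z-\Delta-1$, then $\kappa\le K-\Delta$. To see this, delete the vertices in the following order:

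1. the other blocks, unused vertices, $B\setminus U$, and the $v_i$ with $i\notin P$, each of degree at most $k$;
2. the $v_i$ with $i\in P\setminus P^+$, each of degree at most $2k+k/2-\Delta$;
3. the vertices of $Z'$, each of degree $k+|Z|+|P^+|\le K-\Delta$;
4. the remaining $v_i$, each of degree at most $k$;
5. the clique, whose degrees are at most $k+|Z|-1\le K-z\le K-\Delta$.

**The memory is informative about $\xi$.** Let $W=(Y,y,\Gamma,\sum_{i\in\Gamma}\xi_i)$. For $\sigma\in\{\pm1\}^\Gamma$, use the gadget with
$$P=\{i\in\Gamma:\sigma_i=1\},\qquad z=\tfrac14\sum_{i\in\Gamma}(1+\sigma_i+\xi_i).$$
Then $|P^+|-z=N_\sigma/4$, where $N_\sigma=\sum_{i\in\Gamma}\sigma_i\xi_i$. Let $f(\sigma)=1$ if the algorithm's output on this continuation exceeds $K-\Delta$, and $f(\sigma)=-1$ otherwise. The function $f$ is determined by $W$.

Fixing all blocks, $y$ and $\sigma$ fixes the stream. If $|N_\sigma|\ge4\Delta+4$, then $f(\sigma)=\operatorname{sgn}N_\sigma$ with probability at least $2/3$. So in all cases, for $\Delta\ge8$, the expectation of $f(\sigma)N_\sigma$ over the random string is at least $|N_\sigma|/3-6\Delta$.

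Put $u_i=\mathbb E_\sigma[f(\sigma)\sigma_i]$ for $i\in\Gamma$, with $\sigma$ uniform, and put $u_i=0$ otherwise. Bessel's inequality gives $\|u\|_2\le1$. Khintchine's inequality gives $\mathbb E_\sigma|N_\sigma|\ge\sqrt{|\Gamma|/2}\ge|\Gamma|/\sqrt{2k}$. Hence, for small $\lambda$,
$$\mathbb E\langle u,\xi\rangle\ge\Big(\frac{1-3\lambda}{3\sqrt2}-6\lambda\Big)\sqrt k\ge\frac{\sqrt k}5.$$

Apply (6) with $A=v=1$ to the joint law of $(\xi,W)$ and the product of its marginals. This gives $I(\xi;W)\ge k/50$. The last two components of $W$ have entropy at most $O(\lambda\ln(1/\lambda))k+\ln(2k+1)\le k/100$. Therefore
$$I(\xi;Y\mid y)\ge k/100.\tag{8}$$

**The memory is informative about $x$.** Let $\mu_i$ be the law of $x_i$ given $(Y,x_{<i})$, and let $D_i$ be its relative entropy with respect to the uniform law. Then $\sum_i\mathbb ED_i=I(x;Y)$.

A sign with mean $b$ has relative entropy at most $b^2$ with respect to a fair sign. Since $(x_{<i},y)$ determines $\xi_{<i}$, the chain rule gives
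$$I(\xi;Y\mid y)\le\sum_i\mathbb E\Big[\mathbb E_y\big(\mathbb E_{w\sim\mu_i}\operatorname{sgn}\langle w,y\rangle\big)^2\Big].$$

Expand each square using independent $w,w'\sim\mu_i$, and apply (7). For fixed $w'$, inequality (6) with $A=2$ and $v=k$ gives
$$\mathbb E_{w\sim\mu_i}|\langle w,w'\rangle|\le\sqrt{2k(D_i+\ln2)}.$$
Together with (8) and Jensen's inequality, this yields
$$\frac1{100}\le\sqrt{\frac{2I(x;Y)}{k^2}+\frac{2\ln2}{k}}+o(1).$$
So $I(x;Y)=\Omega(k^2)$. Summing over the blocks, the memory has $\Omega(nk)=\Omega(n\min\{n,\epsilon^{-2}\})$ bits. ∎
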